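\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\partial}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hk}{\mathbin{\lrcorner}}

\title[A short proof for the AC Laplacian flow]{$G_2$-Laplacian flow from asymptotically conical data: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khan's theorem that a closed, asymptotically conical $G_2$-structure has a unique Laplacian flow of bounded curvature, which exists at least until time $c/\sup|\Rm|$. The analytic tools are linear Schauder estimates, the maximum principle, and one integration by parts.
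\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the following theorem of Khan \cite[Theorem 1.1]{Khan} on the Laplacian flow
\begin{equation}\label{eq:flow}
\dd_t\vp=\Delta_\vp\vp,\qquad d\vp=0,\qquad \vp(0)=\vp_0 .
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\vp_0$ be a closed, asymptotically conical $G_2$-structure on a complete $7$-manifold $M$, and let $K=\sup_M|\Rm_{\vp_0}|$. Then \eqref{eq:flow} has a solution of bounded curvature for $0\le t\le c/K$, which is smooth if $\vp_0$ is smooth. Two solutions of bounded curvature agree wherever both are defined. Hence there is a unique maximal solution of bounded curvature, and its existence time satisfies $T\ge c/K$.
\end{thm}

As in \cite{Khan}, the initial form need only be of class $C^3$ and converge to its cone in $C^3$. Closed solutions of bounded curvature are also the class in which uniqueness is proved there \cite[\S5]{Khan}. Both halves of our proof work under weaker hypotheses; see Theorems \ref{thm:exist} and \ref{thm:unique}.

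\subsection{Background and motivation}

Bryant \cite{Bryant} introduced \eqref{eq:flow} as a way to deform closed $G_2$-structures towards torsion-free ones. On compact manifolds, Bryant and Xu \cite{BryantXu} found a version of DeTurck's trick \cite{DeTurck} that makes the flow parabolic along closed forms, and obtained existence and uniqueness from the Nash--Moser theorem. Xu and Ye \cite{XuYe} simplified the gauge and replaced Nash--Moser by a linear theory for closed forms; they also announced that their method extends to complete manifolds. Bedulli and Vezzoni \cite{BV} observed that the gauge-fixed flow can be regarded as a flow of non-closed structures, and then falls under Hamilton's general existence theorem \cite{Hamilton}. Lotay and Wei \cite{LW} proved derivative estimates and a doubling-time estimate, and adapted Kotschwar's energy proof of uniqueness \cite{Kotschwar}.

The only earlier proof of Theorem \ref{thm:main} that we know of is Khan's. It solves for potentials on an exhaustion of $M$, modulo an approximate kernel of the Hodge Laplacian, and removes the error using Fredholm theory in weighted spaces. The bound on $T$ comes from propagating the asymptotic condition and applying the doubling-time estimate. Uniqueness uses an energy built from six tensors, together with derivative estimates for the curvature. The proof below needs none of these steps.

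\subsection{Strategy of the proof}

\subsubsection{Existence}
We solve
\[
\dd_t\vp=d\delta\vp-\delta d\vp+d(V\hk\vp)
\]
for arbitrary, not necessarily closed, $G_2$-structures. For a suitable vector field $V$ this system is strictly parabolic with scalar principal part. The form $d\vp$ obeys the Hodge heat equation, so it stays zero. The vector field is a variant of those in \cite{BryantXu,XuYe}, and treating closedness as a constraint to be propagated follows \cite{Hamilton,BV}.

\subsubsection{The existence time}
We rescale until the initial structure is almost flat at unit scale. A contraction argument then solves the system for one unit of time, and can be repeated as long as $\vp$ remains uniformly close to a fixed background $\sigma$. The maximum principle shows that $|\vp-\sigma|^2$ grows at rate at most $CK$. So the argument can be repeated about $c/K$ times. Controlling a DeTurck flow through its $C^0$ distance from a background is an idea of Shi \cite{Shi} and Simon \cite{Simon} for the Ricci flow. Li and Li \cite{LiLi} use it for the Laplacian flow near a compact torsion-free structure.

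\subsubsection{Uniqueness}
By a formula of Bryant, the dual form $\psi=\star\vp$ satisfies
\[
\dd_t\psi=-\delta d\psi+\tfrac13|d\psi|^2\psi .
\]
This equation is degenerate, but its leading term has the good sign for an $L^2$ estimate. We use this to estimate $\int|\tilde\psi-\psi|^2$ directly for two solutions. The argument is an energy method in the spirit of \cite{Kotschwar,Kotschwar2,LW}, but the energy contains no derivatives. We have not seen this estimate in the literature.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and recalls the identities we use. The parabolic system is derived in \S\ref{sec:deturck} and solved in \S\ref{sec:exist}. Section \ref{sec:unique} proves uniqueness and completes the proof of Theorem \ref{thm:main}. Appendix \ref{app} contains two standard linear lemmas.

\subsection{Further directions}
Khan also studies the persistence of the conical asymptotics and the doubling time of the curvature. These are not part of Theorem \ref{thm:main}, and we do not treat them. It would be natural to ask whether our existence argument can be run assuming only completeness and bounded curvature, as in Shi's theorem for the Ricci flow.

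\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a connected $7$-manifold without boundary. A constant is \emph{absolute} if it depends on no data at all.

\subsection{\texorpdfstring{$G_2$}{G2}-structures}

We use the conventions of \cite{Bryant,LW}. A $G_2$-structure is a \emph{positive} $3$-form $\vp$, that is, one which at each point equals
\[
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\]
in some coframe. It determines a metric $g$, an orientation, a Hodge star $\star$, and the $4$-form $\psi=\star\vp$. We write $\nabla$ for the Levi-Civita connection of $g$. Then $\star\star=1$, and on $k$-forms $\delta=(-1)^k{\star d\star}=-g^{ij}e_j\hk\nabla_i$. The Hodge Laplacian is $\Delta_\vp=d\delta+\delta d$.

We need the following facts. Items (a)--(d) are in \cite{Bryant}; the variation formula in (b) is due to Joyce and is also stated in \cite[\S2.1]{BryantXu}.

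\begin{itemize}
\item[(a)] There is a splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$, where
\[
\Lambda^2_7=\{Z\hk\vp: Z\in TM\}=\{\star(\nu\wedge\psi):\nu\in T^*M\},\qquad \Lambda^2_{14}=\{\beta:\beta\wedge\psi=0\}.
\]
The map $Z\mapsto Z\hk\vp$ is injective. If $\pi_7$ is the projection to $\Lambda^2_7$, then
\begin{equation}\label{eq:pi7}
\star(\beta\wedge\vp)=3\pi_7\beta-\beta\qquad(\beta\in\Lambda^2).
\end{equation}

\item[(b)] Each $3$-form has a unique orthogonal decomposition $\theta=3f\vp+\star(\alpha\wedge\vp)+\gamma$, with $f=f_\vp(\theta)$ a scalar, $\alpha=\alpha_\vp(\theta)$ a $1$-form, and $\gamma\wedge\vp=0$, $\gamma\wedge\psi=0$. The derivative of the map $\vp\mapsto\psi$ in the direction $\theta$ is
\begin{equation}\label{eq:variation}
4f\psi+\alpha\wedge\vp-\star\gamma=-\star\theta+7f\psi+2\alpha\wedge\vp .
\end{equation}

\item[(c)] The stabilizer of $\psi$ in $\GL(7,\mathbb R)$ is $\pm G_2$. So $\vp\mapsto\psi$ maps the positive forms on $\mathbb R^7$ inducing a given orientation diffeomorphically onto an open set of $4$-forms.

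\item[(d)] If $d\vp=0$, then $\tau:=\delta\vp$ lies in $\Lambda^2_{14}$, and
\begin{equation}\label{eq:torsion}
d\psi=\tau\wedge\vp=-\star\tau,\qquad \Delta_\vp\vp=d\tau .
\end{equation}

\item[(e)] If $d\vp=0$, then $\nabla\vp$ is a contraction of $\tau$ with $\psi$, and the scalar curvature is $-\frac12|\tau|^2$. Moreover, $\nabla\tau$ is a linear combination of contractions of $\Rm$ and $\tau\otimes\tau$ with $\vp$ \cite[\S2, especially Proposition 2.4]{LW}. Hence, with $C$ absolute,
\begin{equation}\label{eq:curv}
|\nabla\vp|^2+|\nabla^2\vp|+|\Delta_\vp\vp|\le C|\Rm| .
\end{equation}
\end{itemize}
These statements involve only the $2$-jet of $\vp$, so they hold for $C^2$ structures.

\subsection{Laplacian flow}

A \emph{solution} of \eqref{eq:flow} is a family of closed $G_2$-structures satisfying the equation pointwise, such that $\vp$, $\dd_t\vp$ and the first two spatial derivatives of $\vp$ are continuous in $(x,t)$. It has \emph{bounded curvature} if $|\Rm|$ is bounded on $M\times[0,t]$ for each $t$ in its time interval. We recall Bryant's evolution equation for $\psi$ \cite[\S6]{Bryant}.

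\begin{lem}\label{lem:psi}
Along a solution, $|\tau|^2=\langle d\tau,\vp\rangle$ and $\dd_t\psi=-\star d\tau+\frac13|\tau|^2\psi$.
\end{lem}

\begin{proof}
By (d), $d\tau\wedge\vp=d(d\psi)=0$, so $\alpha_\vp(d\tau)=0$. Differentiating $\tau\wedge\psi=0$ gives $d\tau\wedge\psi=-\tau\wedge d\psi=|\tau|^2\vol$. Thus $|\tau|^2=\langle d\tau,\vp\rangle=21f_\vp(d\tau)$. Now apply \eqref{eq:variation} with $\theta=d\tau$.
\end{proof}

\subsection{Asymptotically conical structures}

Let $\Sigma$ be a closed $6$-manifold, possibly disconnected, and let $m_\lambda(\rho,y)=(\lambda\rho,y)$ be the dilation of $(0,\infty)\times\Sigma$. A closed $G_2$-cone is a closed $G_2$-structure $\vp_C$ on this product with conical metric and $m_\lambda^*\vp_C=\lambda^3\vp_C$. A $C^3$ structure $\vp_0$ on $M$ is \emph{asymptotically conical} (AC) if the complement of a compact set can be identified with $(\rho_0,\infty)\times\Sigma$ so that $\lambda^{-3}m_\lambda^*\vp_0\to\vp_C$ in $C^3_{\rm loc}$ as $\lambda\to\infty$.

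A smooth complete metric has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor and all covariant derivatives of that tensor are bounded. Such a manifold is covered, with bounded multiplicity, by normal coordinate balls of a fixed radius. All derivatives of the metric, of the transition maps, and of a subordinate partition of unity can be taken uniformly bounded \cite[Appendix 1]{Shubin}. We call these \emph{uniform charts}.

\begin{defn}
A $G_2$-structure $\vp_0$ has \emph{bounded $C^3$-geometry} if its metric $g_0$ is uniformly equivalent to a metric $h_0$ of bounded geometry, and $\vp_0$ is $C^3$ with bounded $h_0$-covariant derivatives up to order three.
\end{defn}

\begin{lem}\label{lem:AC}
An AC structure has bounded $C^3$-geometry, and its volume growth is polynomial.
\end{lem}

\begin{proof}
Take a smooth metric $h_0$ equal to $d\rho^2+\rho^2k$ for large $\rho$, where $k$ is any smooth metric on $\Sigma$. It has bounded geometry and polynomial volume growth. Scaling back the convergence on $[1,2]\times\Sigma$ shows that $g_0$ is uniformly equivalent to $h_0$ and that $|\nabla_{h_0}^j\vp_0|=O(\rho^{-j})$ for $j\le3$.
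\end{proof}

\subsection{Function spaces}

Let $h$ be a complete metric with injectivity radius at least $3$ and Levi-Civita connection $D$. For tensor fields on $M\times[0,1]$ put
\begin{gather*}
\|u\|_Y=\sup|u|+\sup_{d(x,y)\le1}\frac{|u(x,t)-u(y,s)|}{(d(x,y)+|t-s|^{1/2})^{1/2}},\\
\|u\|_X=\|u\|_Y+\|Du\|_Y+\|D^2u\|_Y+\|\dd_tu\|_Y ,
\end{gather*}
where values at $x$ and $y$ are compared by parallel transport. These are the usual parabolic H\"older norms of exponent $\frac12$, and $X$ and $Y$ denote the corresponding Banach spaces. For a time-independent field we write $\|u\|_{C^{2,1/2}}$ in place of $\|u\|_X$.

\section{A strictly parabolic Laplacian--DeTurck flow}\label{sec:deturck}

Let $D$ be a smooth torsion-free connection on $M$, with curvature $R$. By a \emph{natural coefficient} we mean a smooth, $\GL(7,\mathbb R)$-equivariant, tensor-valued function of a positive $3$-form. Examples are $g$, $\star$, $\psi$, $\pi_7$, $f_\vp$ and $\alpha_\vp$. A natural coefficient $F$ obeys the chain rule $D_i(F(\vp))=F'(\vp)D_i\vp$, as one sees in a frame that is parallel at the given point.

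Let $\vp$ be any $G_2$-structure, not necessarily closed. In a local frame $e_i$ with dual coframe $e^i$, set
\[
\nu=f_\vp(D_i\vp)\,e^i,\qquad \beta=e^i\wedge\alpha_\vp(D_i\vp).
\]
By (a), there is a unique vector field $V=V(\vp)$ with
\begin{equation}\label{eq:V}
V\hk\vp=7\star(\nu\wedge\psi)+6\pi_7\beta .
\end{equation}
It is linear in $D\vp$, with natural coefficients. Define
\begin{equation}\label{eq:P}
P(\vp)=d\delta\vp-\delta d\vp+d(V\hk\vp),
\end{equation}
where $\delta$ is taken with respect to $g=g_\vp$. If $\vp$ is closed, then $P(\vp)=\Delta_\vp\vp+\mathcal L_V\vp$.

\begin{prop}\label{prop:P}
There are natural coefficients $A_\vp$ (linear) and $B_\vp$ (bilinear) such that every $G_2$-structure satisfies
\[
P(\vp)=g^{ij}D^2_{ij}\vp+A_\vp(R)+B_\vp(D\vp,D\vp).
\]
\end{prop}

\begin{proof}
Since $D$ is torsion-free, $d=e^i\wedge D_i$. The chain rule and \eqref{eq:variation} give
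\[
\delta\vp=-\star(e^i\wedge D_i\psi)=\star(e^i\wedge\star D_i\vp)-7\star(\nu\wedge\psi)-2\star(\beta\wedge\vp).
\]
For a $3$-form $\theta$ we have $\star(e^i\wedge\star\theta)=g^{ij}e_j\hk\theta$. With \eqref{eq:pi7} and \eqref{eq:V}, this yields
\begin{equation}\label{eq:first}
\delta\vp+V\hk\vp=g^{ij}e_j\hk D_i\vp+2\beta .
\end{equation}

Write $\approx$ for equality modulo terms that are linear in $R$ or quadratic in $D\vp$, with natural coefficients. Then $D^2_{ki}\vp\approx D^2_{ik}\vp$, so by skew-symmetry
\[
d\beta\approx e^k\wedge e^i\wedge\alpha_\vp(D^2_{ki}\vp)\approx0 .
\]
Applying $d$ to \eqref{eq:first} therefore gives
\[
d\delta\vp+d(V\hk\vp)\approx g^{ij}\,e^k\wedge(e_j\hk D^2_{ik}\vp).
\]
The difference $\nabla-D$ is linear in $Dg$, hence in $D\vp$, so
\[
-\delta d\vp=g^{ij}e_j\hk\nabla_i(d\vp)\approx g^{ij}\,e_j\hk(e^k\wedge D^2_{ik}\vp).
\]
Add the last two formulas and use $e^k\wedge(e_j\hk\theta)+e_j\hk(e^k\wedge\theta)=e^k(e_j)\,\theta$.
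\end{proof}

\section{Short-time existence and the existence time}\label{sec:exist}

\begin{thm}\label{thm:exist}
There is an absolute constant $c>0$ with the following property. Let $\vp_0$ be a closed $G_2$-structure of bounded $C^3$-geometry, and let $K=\sup|\Rm_{\vp_0}|$. Then \eqref{eq:flow} has a solution for $0\le t\le c/K$ whose metrics are complete and have bounded curvature. It is smooth if $\vp_0$ is smooth.
\end{thm}

If $K=0$, then $\Delta_{\vp_0}\vp_0=0$ by \eqref{eq:curv}, and the constant family is a solution for all time. So we assume $K>0$.

\subsection{The distance from a background}

Let $\sigma$ be a smooth $G_2$-structure, not necessarily closed, whose metric $h$ has bounded geometry. Take $D$ to be the Levi-Civita connection of $h$, and measure norms with $h$. Write $\vp=\sigma+\theta$. By Proposition \ref{prop:P}, the equation $\dd_t\vp=P(\vp)$ becomes
\begin{equation}\label{eq:theta}
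\dd_t\theta-g^{ij}D^2_{ij}\theta=Q(\theta),\qquad Q(\theta):=g^{ij}D^2_{ij}\sigma+A_\vp(R)+B_\vp(D\vp,D\vp).
\end{equation}

At each point $\sigma$ is the standard form in some $h$-orthonormal frame. Hence there is an absolute $\eps_0>0$ such that the following holds whenever $|\theta|\le\eps_0$: the form $\vp$ is positive, $\frac12h\le g\le2h$, and $g^{-1}$, $A_\vp$, $B_\vp$ and their first two derivatives with respect to $\vp$ are bounded by absolute constants. In particular,
\begin{equation}\label{eq:Q}
|Q(\theta)|\le C_1(\kappa+|D\theta|^2),\qquad \kappa:=\sup_M\big(|R|+|D\sigma|^2+|D^2\sigma|\big),
\end{equation}
with $C_1$ absolute. We assume $\kappa<\infty$, and decrease $\eps_0$ so that $2C_1\eps_0\le1$.

\begin{lem}\label{lem:C0}
If $\theta$ solves \eqref{eq:theta} on $M\times[0,T]$ and $|\theta|\le\eps_0$, then
\[
\sup_M|\theta(t)|^2\le\sup_M|\theta(0)|^2+\kappa t .
\]
\end{lem}

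\begin{proof}
By \eqref{eq:Q} and $g^{-1}\ge\frac12h^{-1}$,
\[
(\dd_t-g^{ij}D^2_{ij})|\theta|^2=2\langle\theta,Q(\theta)\rangle-2g^{ij}\langle D_i\theta,D_j\theta\rangle\le(\kappa+|D\theta|^2)-|D\theta|^2=\kappa .
\]
Apply the maximum principle, Lemma \ref{lem:max}, to $|\theta|^2-\kappa t$.
\end{proof}

\subsection{Solving for one unit of time}

For $0<r<1$, call $\sigma$ \emph{$r$-flat} if $h$ has injectivity radius at least $3$ and
\[
|D^kR|\le r^2\quad(0\le k\le3),\qquad |D^k\sigma|\le r^2\quad(1\le k\le3).
\]

\begin{lem}\label{lem:step}
There are absolute constants $0<\eps<r<1$ with the following property. Suppose that $\sigma$ is $r$-flat, $\sup|\theta_0|\le\eps$ and $\|\theta_0\|_{C^{2,1/2}}\le r$. Then \eqref{eq:theta} has a solution $\theta\in X$ on $M\times[0,1]$ with
\[
\theta(0)=\theta_0,\qquad \|\theta\|_X\le\eps_0,\qquad \|\theta(1)\|_{C^{2,1/2}}\le r .
\]
\end{lem}

\begin{proof}
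Write \eqref{eq:theta} as
\[
(\dd_t-h^{ij}D^2_{ij})\theta=N(\theta),\qquad N(\theta):=(g^{ij}-h^{ij})D^2_{ij}\theta+Q(\theta).
\]
Let $C_2\ge1$ be the absolute constant of Lemma \ref{lem:linear}. Take $r\le\eps_0/(2C_2)$, and let $\mathcal B$ be the closed ball of radius $2C_2r$ in $X$.

On $\mathcal B$, the coefficients $g^{-1}$, $A_\vp$, $B_\vp$ are bounded in $Y$ and are Lipschitz functions of $\theta\in Y$, with absolute constants. The difference $g^{-1}-h^{-1}$ vanishes at $\theta=0$. The tensors $R$, $D\sigma$, $D^2\sigma$ have $Y$-norm at most $2r^2$. After substituting $D\vp=D\sigma+D\theta$, each term of $N$ either contains one of these three tensors, or contains two factors from among $g^{-1}-h^{-1}$, $D\theta$, $D^2\theta$. Since the $Y$-norm is submultiplicative, there is an absolute $C_3$ such that
\[
\|N(\theta)\|_Y\le C_3r^2,\qquad \|N(\theta)-N(\theta')\|_Y\le C_3r\|\theta-\theta'\|_X\qquad(\theta,\theta'\in\mathcal B).
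\]
Now fix $r$ so that also $C_2C_3r\le\frac12$, and put $\eps=r/(2C_2)$.

Send $\theta\in\mathcal B$ to the solution $u$ of $(\dd_t-h^{ij}D^2_{ij})u=N(\theta)$ with $u(0)=\theta_0$. By \eqref{eq:lin1}, $\|u\|_X\le C_2(r+C_3r^2)\le2C_2r$, and the map has Lipschitz constant at most $C_2C_3r\le\frac12$. So it has a fixed point $\theta\in\mathcal B$. By \eqref{eq:lin2},
\[
\|\theta(1)\|_{C^{2,1/2}}\le C_2\big(\sup|\theta_0|+C_3r^2\big)\le\tfrac r2+\tfrac r2=r.\qedhere
\]
\end{proof}

From now on, $\eps$ and $r$ are the constants of Lemma \ref{lem:step}.

\subsection{Choosing the background}

If $\vp(t)$ solves \eqref{eq:flow}, then so does $\lambda^3\vp(t/\lambda^2)$. This rescaling multiplies times by $\lambda^2$ and $K$ by $\lambda^{-2}$. We may therefore rescale $\vp_0$ freely in proving Theorem \ref{thm:exist}.

\begin{lem}\label{lem:background}
After rescaling $\vp_0$, there is an $r$-flat background $\sigma$ such that
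\[
\kappa\le C_0K,\qquad \sup|\vp_0-\sigma|\le\eps/2,\qquad \|\vp_0-\sigma\|_{C^{2,1/2}}\le r,
\]
where $C_0$ is absolute.
\end{lem}

\begin{proof}
Mollify $\vp_0$ at a scale $s$ in uniform charts for $h_0$, and patch with the partition of unity. This gives a smooth form $\sigma$ all of whose $h_0$-derivatives are bounded. As $s\to0$ it converges to $\vp_0$ uniformly in $C^2$, because the third derivatives of $\vp_0$ are bounded.

For small $s$, the form $\sigma$ is positive and $|\vp_0-\sigma|\le\eps/2$. Its metric $h$ is uniformly equivalent to $h_0$ with all derivatives bounded, so it has bounded geometry. The quantity $|R|+|D\sigma|^2+|D^2\sigma|$ is a continuous function of the $2$-jet of $\sigma$. It thus converges uniformly to the corresponding quantity for $\vp_0$, which is at most an absolute multiple of $K$ by \eqref{eq:curv}. Since $K>0$, we can fix $s$ so that $\kappa\le C_0K$.

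Now multiply both $\vp_0$ and $\sigma$ by $\lambda^3$. The two inequalities just obtained are unchanged. The injectivity radius is multiplied by $\lambda$. The bounded quantities $|D^kR|$, $|D^k\sigma|$ and $|D^k(\vp_0-\sigma)|$ are multiplied by $\lambda^{-k-2}$, $\lambda^{-k}$ and $\lambda^{-k}$ respectively. So the remaining conditions hold for large $\lambda$.
\end{proof}

The scale $s$ and the factor $\lambda$ depend on more than $K$, but neither enters the constant $c$ below.

\subsection{Proof of Theorem \ref{thm:exist}}

Take $\sigma$ from Lemma \ref{lem:background}. Put $c=\eps^2/(2C_0)$ and $T=c/K$.

\medskip\noindent\emph{Step 1: solving $\dd_t\vp=P(\vp)$ on $[0,T]$.}
Let $n\le T$ be a nonnegative integer. Suppose that \eqref{eq:theta} has been solved on $[0,n]$ with
\[
\theta(0)=\vp_0-\sigma,\qquad |\theta|\le\eps_0,\qquad \|\theta(n)\|_{C^{2,1/2}}\le r .
\]
This holds for $n=0$. By Lemma \ref{lem:C0},
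\[
\sup|\theta(n)|^2\le\eps^2/4+C_0Kn\le\eps^2 .
\]
So Lemma \ref{lem:step} extends the solution to $[0,n+1]$ with the same properties. The time derivatives match at $t=n$, by the equation. By induction we obtain a solution on $[0,T]$, bounded in $X$ on each unit time interval. In particular $g(t)$ is uniformly equivalent to $h$, and $\Rm_g$, $\dd_tg$, $\nabla-D$, $V$ and $DV$ are bounded.

\medskip\noindent\emph{Step 2: regularity.}
In a chart, the equation has the form
\begin{equation}\label{eq:chart}
\dd_t\vp=g^{ij}(\vp)\,\dd_i\dd_j\vp+G(x,\vp,\dd\vp)
\end{equation}
with $G$ smooth. The usual bootstrap, by difference quotients and the local Schauder estimates of Appendix \ref{app}, shows that $\vp$ is smooth for $t>0$. If $\vp_0$ is smooth, it shows that $\vp$ is smooth up to $t=0$.

For $C^3$ data we also need a rate as $t\to0$. Differentiating \eqref{eq:chart} twice shows that $v=\dd^2\vp$ solves a linear system
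\[
\dd_tv=g^{ij}\dd_i\dd_jv+b^i\dd_iv+F .
\]
Here $b^i$ and $F$ are smooth functions of $(x,\vp,\dd\vp,\dd^2\vp)$, so they are bounded in the H\"older norm of $Y$. Apply the rescaled interior estimate to $v-v(x_0,t_0)$ on the backward parabolic cylinder of radius $\ell=\sqrt{t_0}/2$ at $(x_0,t_0)$. The oscillation of $v$ there is $O(\ell^{1/2})$, so $\ell|\dd v|+\ell^2|\dd^2v|\le C\ell^{1/2}$ at $(x_0,t_0)$. Thus, locally uniformly in $x$,
\begin{equation}\label{eq:rate}
|\dd^3\vp|+|\dd^4\vp|\le Ct^{-3/4}.
\end{equation}

\medskip\noindent\emph{Step 3: closedness.}
The form $\xi=d\vp$ is bounded, continuous, and zero at $t=0$. For $t>0$, \eqref{eq:P} gives
\[
\dd_t\xi=-d\delta\xi=-\Delta_\vp\xi .
\]
Since $\Rm_g$ and $\dd_tg$ are bounded, the Weitzenb\"ock formula gives
\[
\dd_t|\xi|_g^2\le g^{ij}\nabla^2_{ij}|\xi|_g^2+C|\xi|_g^2 .
\]
As $\nabla-D$ is bounded, Lemma \ref{lem:max} applies to $e^{-Ct}|\xi|^2_g$ and shows that $\xi=0$. Therefore $\dd_t\vp=\Delta_\vp\vp+\mathcal L_V\vp$.

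\medskip\noindent\emph{Step 4: removing the gauge.}
The field $V$ is bounded and Lipschitz in space, and $h$ is complete. So $\dd_t\Phi_t=-V\circ\Phi_t$, $\Phi_0=\mathrm{id}$, defines diffeomorphisms $\Phi_t$ of $M$ for $t\in[0,T]$. They are smooth if $\vp_0$ is smooth. In general, \eqref{eq:rate} bounds the first three spatial derivatives of $V$ locally by the integrable function $Ct^{-3/4}$. By differentiable dependence of ODE solutions on initial conditions, $\Phi_t$ then has three spatial derivatives, continuous on $M\times[0,T]$.

The forms $\hat\vp=\Phi_t^*\vp$ are closed, equal $\vp_0$ at $t=0$, and have two continuous spatial derivatives. For $t>0$,
\[
\dd_t\hat\vp=\Phi_t^*(\dd_t\vp-\mathcal L_V\vp)=\Phi_t^*(\Delta_\vp\vp)=\Delta_{\hat\vp}\hat\vp .
\]
The right side is continuous up to $t=0$, so the equation holds there too. The metrics $\Phi_t^*g(t)$ are complete with bounded curvature, because the metrics $g(t)$ are. \qed

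\section{Uniqueness on complete manifolds}\label{sec:unique}

\begin{thm}\label{thm:unique}
Let $\vp_0$ be a closed $G_2$-structure whose metric $g_0$ is complete and has at most exponential volume growth. Let $\vp$ and $\tilde\vp$ be solutions of \eqref{eq:flow} on $M\times[0,T]$ for which $|\Delta_\vp\vp|_g$ and $|\Delta_{\tilde\vp}\tilde\vp|_{\tilde g}$ are bounded. Then $\vp=\tilde\vp$.
\end{thm}

By \eqref{eq:curv} and the Bishop--Gromov inequality, the hypotheses hold for any two complete solutions of bounded curvature.

\subsection{Vanishing of the energy}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Put
\[
\chi=\tilde\psi-\psi,\qquad u=\tilde\tau-\tau .
\]
Norms and the volume form are those of $g(t)$, and constants are uniform on $M\times[0,T]$.

Since $|\dd_tg|\le C|\dd_t\vp|$, and likewise for $\tilde g$, both metrics are uniformly equivalent to $g_0$. In oriented $g_0$-orthonormal frames, $\vp$ and $\tilde\vp$ therefore take values in a fixed compact set of positive forms inducing the same orientation. By (c), on this set $\vp$, $g$ and $\star$ are Lipschitz functions of $\psi$. Hence
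\[
|\tilde\vp-\vp|+|\tilde g-g|+|\tilde\star-\star|\le C|\chi| .
\]
The forms $d\tau$ and $d\tilde\tau$ are bounded by hypothesis, and then $\tau$ and $\tilde\tau$ are bounded by Lemma \ref{lem:psi}. Subtracting the identities of \eqref{eq:torsion} and Lemma \ref{lem:psi} for the two solutions gives
\begin{equation}\label{eq:diff}
d\chi=-\star u+O(|\chi|),\qquad \dd_t\chi=-\star du+O(|\chi|+|u|).
\end{equation}

Let $\mathcal R$ stand for any $7$-form bounded by $C(|\chi|^2+|\chi||u|)$. Since $\dd_t\star$ is bounded, \eqref{eq:diff} gives
\begin{align*}
\dd_t(\chi\wedge\star\chi)&=-2\chi\wedge du+\mathcal R\\
&=-2d(\chi\wedge u)+2\,d\chi\wedge u+\mathcal R\\
&=-2d(\chi\wedge u)-2|u|^2\vol+\mathcal R .
\end{align*}

Fix $p\in M$, and choose $m>0$ so large that $w=e^{-m\,d_{g_0}(p,\cdot)}$ is integrable. This function is Lipschitz, with $|dw|\le Cw$ almost everywhere. Define
\[
E(t)=\int_Mw\,\chi\wedge\star\chi .
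\]
The forms $\chi$, $u$, $d\chi$, $du$ and $\dd_t\chi$ are bounded, and $M$ is complete. So we may differentiate under the integral and apply Stokes' theorem, using cutoffs with bounded gradient. We obtain
\begin{align*}
E'(t)&=2\int_Mdw\wedge\chi\wedge u+\int_Mw\,\big(-2|u|^2\vol+\mathcal R\big)\\
&\le\int_Mw\,\big(-2|u|^2+C|\chi||u|+C|\chi|^2\big)\vol\;\le\;CE(t).
\end{align*}
As $E(0)=0$, Gr\"onwall's inequality gives $E\equiv0$. Thus $\chi=0$, and so $\tilde\vp=\vp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:AC}, Theorem \ref{thm:exist} applies to $\vp_0$ and gives a solution of bounded curvature for $0\le t\le c/K$. By Lemma \ref{lem:AC} and \eqref{eq:curv}, Theorem \ref{thm:unique} applies to any two solutions of bounded curvature, on any compact time interval $[0,t]$ where both exist. So all such solutions are restrictions of a single maximal one, and its existence time is at least $c/K$. \qed

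\appendix

\section{Linear theory on manifolds of bounded geometry}\label{app}

Both lemmas in this appendix are standard. We include the proofs to show how the constants depend on the data.

\subsection{The maximum principle}

\begin{lem}\label{lem:max}
Let $h$ have bounded geometry. Let $v$ be a bounded continuous function on $M\times[0,T]$ which for $t>0$ is $C^2$ in space, $C^1$ in time, and satisfies
\[
\dd_tv\le a^{ij}D^2_{ij}v+b^iD_iv .
\]
If $a\ge0$, and $a$ and $b$ are bounded, then $v\le\sup_Mv(\cdot,0)$.
\end{lem}

\begin{proof}
Smoothing a distance function in uniform charts gives a proper function $\rho\ge0$ with $D\rho$ and $D^2\rho$ bounded. Choose $C>\sup|a^{ij}D^2_{ij}\rho+b^iD_i\rho|$. For $\eta>0$, the function $v-\eta(\rho+Ct)$ attains its maximum. It is a strict subsolution, so it does so at $t=0$. Let $\eta\to0$.
\end{proof}

\subsection{Schauder estimates}

We use the following local estimate \cite[Chapter IV, \S10, and Chapter VII]{LSU}. Let $U_s\subset\mathbb R^7$ be the ball of radius $s$. Suppose that $u\in X$ solves a system
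\[
\dd_tu=a^{ij}\dd_i\dd_ju+b^i\dd_iu+b^0u+F\qquad\text{on }U_2\times[0,1].
\]
Here $X$ and $Y$ are the Euclidean H\"older spaces, the $a^{ij}$ are scalar and uniformly elliptic, the $b^i$ and $b^0$ are matrices, and all coefficients lie in $Y$. Then
\begin{align*}
\|u\|_{X(U_{3/2}\times[\frac12,1])}&\le C\big(\sup|u|+\|F\|_Y\big),\\
\|u\|_{X(U_{3/2}\times[0,1])}&\le C\big(\sup|u|+\|F\|_Y+\|u(0)\|_{C^{2,1/2}}\big),
\end{align*}
where $C$ depends only on the ellipticity and the $Y$-norms of the coefficients.

\begin{lem}\label{lem:linear}
Let $h$ have bounded geometry, with injectivity radius at least $3$ and $|D^kR|\le1$ for $0\le k\le3$. For $3$-forms $u_0\in C^{2,1/2}$ and $F\in Y$, the problem
\[
(\dd_t-h^{ij}D^2_{ij})u=F,\qquad u(0)=u_0,
\]
has a unique solution $u\in X$. There is an absolute constant $C_2$ such that
\begin{align}
\|u\|_X&\le C_2\big(\|u_0\|_{C^{2,1/2}}+\|F\|_Y\big),\label{eq:lin1}\\
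\|u(1)\|_{C^{2,1/2}}&\le C_2\big(\sup|u_0|+\|F\|_Y\big).\label{eq:lin2}
\end{align}
\end{lem}

\begin{proof}
In normal coordinates on any ball of radius $2$, the matrix $(h_{ij})$ and its inverse are bounded in $C^3$ by an absolute constant \cite{Eichhorn}. So the local estimate holds on each such ball with an absolute constant.

Exhaust $M$ by smooth compact domains. On each, solve the Dirichlet problem with data $\zeta u_0$ and $\zeta F$. Here $0\le\zeta\le1$ is a cutoff supported in the interior, and the sets $\{\zeta=1\}$ also exhaust $M$. For $\eta>0$ these solutions satisfy
\[
(\dd_t-h^{ij}D^2_{ij})\sqrt{|u|^2+\eta}\le|F| ,
\]
so $|u|\le\sup|u_0|+\sup|F|$ by the classical maximum principle. By the local estimate, a subsequence converges to a solution on $M\times[0,1]$ with the same bound. Inserting this bound in the two local estimates gives \eqref{eq:lin2} and \eqref{eq:lin1}. Uniqueness follows by applying Lemma \ref{lem:max} to the squared norm of the difference of two solutions.
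\end{proof}

\end{document}
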